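# Bilinear relations of $q$-Toda type from affine $D$- and $E$-type quiver Chern-Simons theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The grand partition function of the mass deformed ABJM theory was conjectured to obey a bilinear equation of $q$-Toda type, and similar equations have since been found for a few other circular quivers. In this paper we prove bilinear relations for the quiver Chern-Simons theories of types $\widehat D_n$, $\widehat E_6$, $\widehat E_7$ and $\widehat E_8$. They hold to all orders in the fugacity and for arbitrary real levels, relative ranks and Fayet-Iliopoulos parameters, with the partition functions understood as meromorphic functions of the latter. Each minuscule weight gives an equation which reduces to the $q$-Toda equation when the quiver is $\widehat A_1$. The roots give further relations, including ones with four, five, six and eight terms for $\widehat D_n$, $\widehat E_6$, $\widehat E_7$ and $\widehat E_8$. The proof does not use the Fermi gas formalism.

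## 1 Introduction and Summary

Three dimensional Chern-Simons matter theories give a concrete description of multiple M2-branes, the basic example being the $\mathrm U(N)_k\times \mathrm U(N+M)_{-k}$ ABJ(M) theory [1]. Localization reduces their $S^3$ partition functions to finite dimensional integrals [2]. For the ABJM theory this integral describes an ideal Fermi gas [3], which suggests summing over $N$ with a fugacity $z$.

The resulting grand partition function obeys non-linear relations in $M$ [4], which were recognized as the $q$-Painlevé $\mathrm{III}_3$ equation [5]. In [6] Nosaka conjectured that they survive a mass deformation, and showed that for special masses they become the affine $\mathrm{SU}(\nu)$ $q$-Toda equation of [7]. The conjecture was later extended to two masses [8]. Bilinear relations were also found for a four-node circular quiver [9, 10] and for the $\mathrm U(N)$ theory with an adjoint and several fundamental hypermultiplets [11]. All these examples are of affine $A$-type, and the main evidence came from exact values at low orders in $z$.

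M2-branes are also described by quivers of affine $D$- and $E$-type [12], and it was asked in [6] whether these obey difference equations as well. For $\widehat D_n$ the Fermi gas formalism was constructed in [13, 14]. Kubo and Nosaka extended it to some rank deformations [15] in preparation for this question, which is still listed as open in the recent work of Kimura and Nosaka [16]. To our knowledge no such relation has been written down for $\widehat D_n$ with $n\ge4$, or for any exceptional quiver.

In this paper we answer the question for all of these quivers. Our main results are the two families of identities (3.4) and (3.5). The first contains, for the Weyl orbit $\mathcal O$ of any minuscule weight $\omega$, the equation

$$
\Xi_\gamma(z;\zeta)^2=\sum_{\nu\in\mathcal O}(-1)^{\mathrm{ht}(\omega-\nu)}\,
\Xi_{\gamma+\omega-\nu}\Big(\iota z;\zeta+\frac{\omega+\nu}{2}\Big)\,
\Xi_{\gamma-\omega+\nu}\Big(\iota z;\zeta-\frac{\omega+\nu}{2}\Big).
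\tag{1.1}
$$

Here $\gamma$ denotes the relative ranks, $\zeta$ the Fayet-Iliopoulos (FI) parameters, and $\iota$ is an explicit sign. For $\widehat A_1$ the orbit has two elements and (1.1) has the three terms of the equation in [6]. The second family is built from the roots, and therefore covers $\widehat E_8$, which has no minuscule weight.

The mechanism behind the proof is an old one. Matrix models of $ADE$ type are correlators of vertex operators [17, 18], and a Casimir operator commuting with the screening charges produces Hirota equations [19] (see [20] for toroidal algebras and [21] for other intertwiners). Kostov proposed applying this to the affine $ADE$ matrix models [18], and Alfaro and Kostov obtained bilinear equations for them with determinant insertions [22]. The function $F$ in section 4 is modelled on a matrix element of such an operator. We add three things. We choose the charges so that the identities close on partition functions, with no operator insertions. We use the sum over the null root to pass to the grand canonical ensemble. Finally, we define the integrals for all real levels and all ranks.

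This paper is organized as follows. In section 2 we define the partition function. In section 3 we state the bilinear identities and work out special cases. In section 4 we prove them, and show that the same argument gives the relations of [6, 8]. Section 5 is a discussion. The analytic continuation in the FI parameters is constructed in appendix A.

## 2 Partition function of affine quiver Chern-Simons theories

Let $\Gamma$ be one of the diagrams $\widehat D_n,\widehat E_6,\widehat E_7,\widehat E_8$, with nodes $a=0,1,\dots,n$, of which $0$ is the affine node. The simple roots $\alpha_a$ span a lattice $\widehat Q$. On it we have the Cartan form $(\cdot,\cdot)$, which is positive semi-definite with kernel $\mathbb Z\delta$. We write $\Phi$, $Q$ and $P$ for the roots, the root lattice and the weight lattice of the finite root system, so that $\widehat Q=Q\oplus\mathbb Z\delta$.

We assign to the node $a$ a gauge group $\mathrm U(\beta_a)$, a real level $k_a$ and an FI parameter $\zeta_a$, and to each edge a bifundamental hypermultiplet. The ranks form a vector $\beta=\sum_a\beta_a\alpha_a$, and we set

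$$
\mathrm{ht}\,\beta=\sum_a\beta_a,\qquad \beta!=\prod_a\beta_a!,\qquad \mathbf k\cdot\beta=\sum_ak_a\beta_a,\qquad \zeta\cdot\beta=\sum_a\zeta_a\beta_a .
$$

For a vector $\lambda$ in the real span of $\widehat Q$, the symbol $\zeta+\lambda$ stands for the parameters $\zeta_a+(\lambda,\alpha_a)$.

There are $\ell=\mathrm{ht}\,\beta$ integration variables $x_i$. The variable $x_i$ belongs to a node $a_i$, and we abbreviate $r_i=\alpha_{a_i}$. The localization formula [2] reads

$$
Z(\beta;\zeta)=\frac1{\beta!}\int\prod_{i=1}^{\ell}\frac{dx_i}{2\pi}\,e^{\frac{ik_{a_i}}{4\pi}x_i^2+\zeta_{a_i}x_i}\,\Delta(x),\qquad
\Delta(x)=\frac{\prod_{i<j,\;a_i=a_j}\big(2\sinh\frac{x_i-x_j}2\big)^2}{\prod_{i<j,\;a_i\sim a_j}2\cosh\frac{x_i-x_j}2},
\tag{2.1}
$$

where $a\sim b$ means that the nodes are adjacent. Physical FI parameters correspond to imaginary $\zeta_a$. Since $\Gamma$ is a tree, real masses of the bifundamentals can be absorbed by shifting the $x_i$. We set $Z(0;\zeta)=1$, and $Z(\beta;\zeta)=0$ if some $\beta_a$ is negative. For $\gamma\in Q$ the grand partition function is the formal power series

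$$
\Xi_\gamma(z;\zeta)=\sum_{N=0}^\infty z^NZ(\gamma+N\delta;\zeta).
\tag{2.2}
$$

The theories of M2-branes have $\mathbf k\cdot\delta=0$ [12], but we do not need this condition in general.

The integral (2.1) is oscillatory, and for general ranks its integrand grows exponentially. We define it by analytic continuation. Let $R$ be a rational function of the $e^{x_i}$, regular for real $x$, whose denominator is a product of monomials and of factors $e^{x_i}-ce^{x_j}$ or $e^{x_i}-c$. In appendix A we assign to the expression

$$
\mathcal I[R](\xi)=\int\prod_{i=1}^\ell dx_i\,e^{\frac{ik_i}{4\pi}x_i^2+\xi_ix_i}\,R
\tag{2.3}
$$

a meromorphic function of $\xi\in\mathbb C^\ell$ with the following properties.

- **(a)** It is linear in $R$ and invariant under relabelling of the variables. Multiplying $R$ by $e^{x_i}$ shifts $\xi_i$ by one. It factorizes when $R$ is a product of functions of disjoint sets of variables.
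- **(b)** Its poles lie on hyperplanes $\sum_{i\in B}\xi_i=\text{const}$, where $B$ is non-empty and $\sum_{i\in B}k_i=0$.

Half-integer powers of $e^{x_i}$ are absorbed into $\xi_i$. By (b) we may set $\xi_i=\zeta_{a_i}$, and this defines $Z(\beta;\zeta)$ as a meromorphic function of $\zeta$.

This definition agrees with the usual prescription $k_a\to k_a+i0$ whenever

$$
|\mathrm{Re}\,\zeta\cdot b|+\tfrac12(b,\beta-b)<\tfrac14\sum_a|k_a|b_a\qquad\text{for all } 0\ne b\in\widehat Q \text{ with } 0\le b_a\le\beta_a .
\tag{2.4}
$$

In particular, (2.4) holds for the M2-brane partition functions $Z(N\delta;\zeta)$ with imaginary $\zeta$, as soon as one level is non-zero. For $\beta=\gamma+N\delta$ it holds for all $N$ if $|k_a|>4|\mathrm{Re}\,\zeta_a|+2|(\alpha_a,\gamma)|$ for every $a$. Translating all the $x_i$ together gives

$$
Z(\beta;\zeta+t\mathbf k)=e^{\pi it^2\,\mathbf k\cdot\beta+2\pi it\,\zeta\cdot\beta}\,Z(\beta;\zeta),\qquad t\in\mathbb C .
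\tag{2.5}
$$

The statements around (2.4) and (2.5) are also proved in appendix A.

## 3 Bilinear identities for $\Xi_\gamma(z;\zeta)$

Choose signs $s_a=\pm1$ which are opposite on adjacent nodes, and write $\beta^\pm=\sum_{s_a=\pm1}\beta_a\alpha_a$. From $(\delta,\alpha_a)=0$ we see that $(\delta^+,\alpha_a)$ is even for all $a$. Hence $\iota(\lambda)=(-1)^{(\delta^+,\lambda)}$ is a character of $P/Q$. For our diagrams it is trivial except on the spinor classes of $D_n$ with odd $n$. For $\mu,\lambda\in P$ with $\mu-\lambda\in Q$ we define

$$
\tau(\mu,\lambda)=\Xi_{\mu-\lambda}\Big(\iota(\lambda)z;\ \zeta+\frac{\mu+\lambda}2\Big).
\tag{3.1}
$$

Given four weights $\mu,\lambda,\mu',\lambda'\in P$, we put

$$
d_\infty=\mu-\mu',\qquad d_0=\lambda-\lambda',\qquad u=\mu+\mu'-\lambda-\lambda',\qquad
\chi(\beta)=(-1)^{\mathrm{ht}\,\beta+(\beta^-,\,\mu+\mu')},
\tag{3.2}
$$

so that $\chi$ is a character of $\widehat Q$. Our identities involve the products

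$$
\begin{aligned}
A_\nu&=\chi(\mu-\lambda-\nu)\,\tau(\mu-\nu,\lambda)\,\tau(\mu'+\nu,\lambda'),\\
B_\nu&=\chi(\mu-\lambda-\nu)\,(-1)^{(\nu,u^+)}\,\tau(\mu,\lambda+\nu)\,\tau(\mu',\lambda'-\nu).
\end{aligned}
\tag{3.3}
$$

Recall that a non-zero weight $\omega$ is minuscule if $(\omega,\alpha)\in\{0,\pm1\}$ for all $\alpha\in\Phi$. The minuscule orbits are the vector and the two spinors of $D_n$, the $\mathbf{27}$ and $\overline{\mathbf{27}}$ of $E_6$, and the $\mathbf{56}$ of $E_7$.

**Theorem.** *For all real levels, the following identities hold at every order in $z$, as identities of meromorphic functions of $\zeta$.*

**(I)** *Let $\mathcal O$ be the Weyl orbit of a minuscule weight $\omega$, and let $\mu-\lambda\in\omega+Q$ and $\mu'-\lambda'\in-\omega+Q$. Let $p\in(\omega,d_\infty)+\mathbb Z$ and $p'=2(\omega,\omega)-p$. Suppose that $(\nu,d_\infty)\le p$ and $(\nu,d_0)\ge-p'$ for all $\nu\in\mathcal O$. Then*

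$$
\sum_{\nu\in\mathcal O,\ (\nu,d_\infty)=p}A_\nu=\sum_{\nu\in\mathcal O,\ (\nu,d_0)=-p'}B_\nu .
\tag{3.4}
$$

**(II)** *Let $\mu-\lambda\in Q$ and $\mu'-\lambda'\in Q$. Suppose that $|(\alpha,d_\infty)|\le2$ and $|(\alpha,d_0)|\le2$ for all $\alpha\in\Phi$. Then*

$$
\sum_{\alpha\in\Phi,\ (\alpha,d_\infty)=2}A_\alpha+\frac{(d_\infty,d_\infty)}2A_0=\sum_{\alpha\in\Phi,\ (\alpha,d_0)=-2}B_\alpha+\frac{(d_0,d_0)}2B_0 .
\tag{3.5}
$$

The theorem remains true if we add fundamental hypermultiplets with real masses on any nodes. They multiply the measure of each variable by factors $(2\cosh\frac{x_i-m_f}2)^{-1}$, which play no role in section 4. In particular it applies to the $\mathcal N=4$ Yang-Mills quivers with all $k_a=0$.

### 3.1 Minuscule weights and relation to the $q$-Toda system

In (3.4) take $\lambda=\lambda'=0$, $\mu=\gamma+\omega$ and $\mu'=\gamma-\omega$ with $\gamma\in Q$, and $p=2(\omega,\omega)$, $p'=0$. Only $\nu=\omega$ contributes on the left, while all of $\mathcal O$ contributes on the right. The signs reduce to $\chi(\beta)=(-1)^{\mathrm{ht}\,\beta}$. After absorbing $\gamma/2$ into $\zeta$ we obtain (1.1), with $\iota=\iota(\omega)$.

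Now let $\omega$ be the minuscule fundamental weight of a node $c$, and choose $k_a=k\,(\omega,\alpha_a)$ with $k\neq0$. This means $k_c=k$ and $k_0=-k$, with all other levels zero. For a spinor weight of $D_n$ this is the model of [15], with $2k$ there in place of $k$. Put

$$
M=(\omega,\gamma)=\beta_c-\beta_0,\qquad m=\frac{2\pi i\,\zeta\cdot\delta}{k}.
$$

Equation (2.5) with $t=\pm1/k$ gives

$$
\Xi_\gamma(z;\zeta\pm\omega)=e^{\frac{\pi iM}k\pm\frac{2\pi i\,\zeta\cdot\gamma}k}\;\Xi_\gamma(e^{\pm m}z;\zeta).
\tag{3.6}
$$

Using this in the term $\nu=\omega$ of (1.1), we find

$$
\begin{aligned}
&\Xi_\gamma(z;\zeta)^2-e^{\frac{2\pi iM}k}\,\Xi_\gamma(\iota e^{m}z;\zeta)\,\Xi_\gamma(\iota e^{-m}z;\zeta)\\
&\qquad=\sum_{\nu\in\mathcal O\setminus\{\omega\}}(-1)^{\mathrm{ht}(\omega-\nu)}\,
\Xi_{\gamma+\omega-\nu}\Big(\iota z;\zeta+\frac{\omega+\nu}2\Big)\,
\Xi_{\gamma-\omega+\nu}\Big(\iota z;\zeta-\frac{\omega+\nu}2\Big).
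\end{aligned}
\tag{3.7}
$$

The left-hand side is the same combination as in the equation of [6]. When $\iota e^m$ is a root of unity, the functions $\Xi_\gamma((\iota e^m)^jz;\zeta)$ form a periodic chain in $j$, and it couples nearest neighbours as in the $q$-Toda equation. The single product $\Xi_{M+1}\Xi_{M-1}$ of the ABJM theory is replaced by a sum over the orbit.

For example, take $D_n$ with $\alpha_j=e_j-e_{j+1}$ for $j<n$, $\alpha_n=e_{n-1}+e_n$ and $\omega=e_1$. Then $\iota=1$, and the right-hand side of (3.7) is

$$
\Xi_{\gamma+2e_1}(z;\zeta)\,\Xi_{\gamma-2e_1}(z;\zeta)
+\sum_{j=2}^n\sum_\pm(-1)^{j-1}\,
\Xi_{\gamma+e_1\mp e_j}\Big(z;\zeta+\frac{e_1\pm e_j}2\Big)\,
\Xi_{\gamma-e_1\pm e_j}\Big(z;\zeta-\frac{e_1\pm e_j}2\Big).
\tag{3.8}
$$

For $\widehat E_6$ and $\widehat E_7$ it has 26 and 55 terms.

At $\gamma=0$, the coefficient of $z^N$ in (3.7) contains $Z(N\delta;\zeta)$ with the factor $2-2\iota^N\cosh Nm$. Every other term is a product of two partition functions whose rank vectors are non-zero and add up to $N\delta$. Hence (3.7) expresses the partition function of $N$ M2-branes algebraically through those of strictly smaller rank vectors.

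### 3.2 Roots and relations with few terms

Let $f\in Q$ with $(f,f)=4$. The Cauchy-Schwarz inequality gives $|(\alpha,f)|\le2$ for all roots, so we may use (3.5) with $\lambda=\lambda'=0$, $\mu=\gamma+f$ and $\mu'=\gamma$.

A root $\alpha$ satisfies $(\alpha,f)=2$ exactly when $f-\alpha$ is a root. The terms $A_\alpha$ and $A_{f-\alpha}$ contain the same two $\tau$-functions. They also have the same sign, because $\mathrm{ht}\,\beta+(\beta^-,\beta)\equiv\frac12(\beta,\beta)$ mod 2 for all $\beta$, which gives $\chi(f)=1$. Writing $T(\gamma)=\Xi_\gamma(z;\zeta+\gamma/2)$, we obtain

$$
T(\gamma+f)\,T(\gamma)+\sum_{\{\alpha,\alpha'\}\subset\Phi,\ \alpha+\alpha'=f}(-1)^{\mathrm{ht}\,\alpha+(\alpha^-,f)}\;T(\gamma+\alpha)\,T(\gamma+\alpha')=0,
\tag{3.9}
$$

where the sum is over unordered pairs.

For $E_6,E_7,E_8$ there are $1080$, $3780$, $15120$ pairs of orthogonal roots. The vectors of norm four form a single Weyl orbit, of size $270$, $756$, $2160$. The total number of terms in (3.9) is therefore as follows.

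| $\Gamma$ | $\widehat D_n$, $f=e_1+e_2+e_3+e_4$ | $\widehat D_n$, $f=2e_1$ | $\widehat E_6$ | $\widehat E_7$ | $\widehat E_8$ |
|---|---|---|---|---|---|
| terms | $4$ | $n$ | $5$ | $6$ | $8$ |

The four-term relation has the shape of Miwa's discrete BKP equation [23].

A small case can be verified by hand. Take $\widehat D_4$ with central node $2$, $f=\alpha_1+\alpha_3$ and $\gamma=\alpha_2+\alpha_4$. Labelling $T$ by $\beta_1\beta_2\beta_3\beta_4$, the relation is

$$
T(1111)T(0101)-T(1101)T(0111)-T(1211)T(0001)+T(1212)T(0000)=0 .
$$

Consider the order $z^0$. Let $a$ and $b$ be the variables $e^{x}$ on the nodes $1$ and $3$, let $t,t'$ be those on node $2$, and let $c,c'$ be those on node $4$. After symmetrization the total integrand is proportional to $(t-t')^2/[(a+t)(a+t')(b+t)(b+t')]$ times

$$
\frac1{(t+c)(t'+c')}+\frac1{(t+c')(t'+c)}-\frac1{(t+c)(t'+c)}-\frac1{(t+c')(t'+c')}+\frac{(c-c')^2}{(t+c)(t+c')(t'+c)(t'+c')},
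$$

which vanishes.

## 4 Proof of (3.4) and (3.5)

We treat the two cases together. In case (I) let $\mathcal S=\mathcal O$. In case (II) let $\mathcal S=\Phi\cup\{0\}$ and $p=p'=2$. In both cases $p+p'=2(\nu,\nu)$ for every non-zero $\nu\in\mathcal S$, and $u\in Q$.

We compare the coefficients of $z^L$. Each term of this coefficient is a product of two partition functions whose rank vectors add up to $v=u+L\delta$. If $v$ has a negative component there is nothing to prove. Otherwise we introduce variables $x_1,\dots,x_\ell$ for the rank vector $v$, and construct a rational function of an auxiliary variable $w$ which turns out to be constant.

### 4.1 An auxiliary rational function

Put $y_i=s_{a_i}e^{x_i}$, and assume that the $y_i$ are distinct. For a subset $I\subset\{1,\dots,\ell\}$ define

$$
\beta_I=\sum_{i\in I}r_i,\qquad V_I=\prod_{i<j\in I}|y_i-y_j|^{(r_i,r_j)} .
$$

The factor $\Delta$ for the variables in $I$ equals $V_I\prod_{i\in I}e^{(1-(r_i,\beta_I)/2)x_i}$. Hence, for any $\lambda\in P$,

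$$
Z\Big(\beta_I;\zeta+\lambda+\frac{\beta_I}2\Big)=\frac1{\beta_I!}\int V_I\prod_{i\in I}e^{(r_i,\lambda)x_i}\,d\rho_i,\qquad
d\rho_i=e^{\frac{ik_{a_i}}{4\pi}x_i^2+(1+\zeta_{a_i})x_i}\frac{dx_i}{2\pi}.
\tag{4.1}
$$

Let $\sigma_i=1$ for $i\in I$ and $\sigma_i=-1$ for $i$ in the complement $I^c$. Set

$$
\nu_I=\mu-\lambda-\beta_I,\qquad C_I=\chi(\beta_I)\,V_IV_{I^c}\prod_{i=1}^\ell e^{\sigma_i(r_i,d_0)x_i/2}.
\tag{4.2}
$$

If $\nu_I\notin\mathcal S+\mathbb Z\delta$ we put $G_I=0$. Otherwise we put

$$
G_I(w)=
\begin{cases}
\displaystyle w^{\,p'+(\nu_I,d_0)}\prod_{i=1}^\ell(w-y_i)^{\sigma_i(\nu_I,r_i)}&(\nu_I\notin\mathbb Z\delta),\\[3mm]
\displaystyle \frac{w^2}2\,(J_I,J_I),\qquad J_I=\frac{d_0}w+\sum_{i=1}^\ell\frac{\sigma_ir_i}{w-y_i}&(\nu_I\in\mathbb Z\delta).
\end{cases}
\tag{4.3}
$$

The second line occurs only in case (II). The auxiliary function is

$$
F(w)=\sum_IC_I\,G_I(w).
\tag{4.4}
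$$

From the definitions we have

$$
d_0+\sum_i\sigma_ir_i\equiv d_\infty-2\nu_I\pmod{\delta}.
\tag{4.5}
$$

Thus the first line of (4.3) behaves as $w^{(\nu_I,d_\infty)-p}$ at infinity. This exponent is an integer, and it is non-positive by hypothesis. It follows that the exponent $p'+(\nu_I,d_0)$ at the origin is an integer too, and it is non-negative by hypothesis. The second line is finite at both points. Therefore $F$ is rational and is regular at $w=0$ and $w=\infty$.

### 4.2 Cancellation of the poles

Fix $j$, and pair each subset $I\ni j$ with $I'=I\setminus\{j\}$, so that $\nu_{I'}=\nu_I+r_j$. The signs $\sigma_i$ with $i\ne j$ are common to $I$ and $I'$. Define

$$
K(w)=w^{(r_j,d_0)}\prod_{i\ne j}(w-y_i)^{\sigma_i(r_j,r_i)} .
$$

We first show that

$$
C_{I'}\,K(y_j)=-C_I .
\tag{4.6}
$$

Write $s=s_{a_j}$. For every $i\neq j$ we have $(y_j-y_i)^{(r_j,r_i)}=s^{(r_j,r_i)}|y_j-y_i|^{(r_j,r_i)}$. Indeed, the exponent is even unless the two nodes are adjacent, and in that case $y_j-y_i$ has the sign $s$. Hence

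$$
K(y_j)=s^{(r_j,d_0+v)}\;e^{(r_j,d_0)x_j}\prod_{i\ne j}|y_j-y_i|^{\sigma_i(r_j,r_i)} .
$$

On the other hand, (4.2) gives

$$
\frac{C_I}{C_{I'}}=\chi(r_j)\;e^{(r_j,d_0)x_j}\prod_{i\ne j}|y_j-y_i|^{\sigma_i(r_j,r_i)} .
$$

Since $d_0+v\equiv\mu+\mu'-2\lambda'$ mod $\delta$, we have $\chi(r_j)=-s^{(r_j,\mu+\mu')}=-s^{(r_j,d_0+v)}$. This proves (4.6).

The function $G_I$ can have a pole at $y_j$ only if $(\nu_I,r_j)<0$ or $\nu_I\in\mathbb Z\delta$. Likewise $G_{I'}$ can have one only if $(\nu_{I'},r_j)>0$ or $\nu_{I'}\in\mathbb Z\delta$. The set $\mathcal S+\mathbb Z\delta$ is invariant under the reflection in $r_j$. Its elements have product $0$ or $\pm1$ with $r_j$, except for the elements of $\pm r_j+\mathbb Z\delta$ in case (II). So only the following three kinds of pairs are singular.

**(i)** $\nu_I,\nu_{I'}\in\mathcal S+\mathbb Z\delta$ with $(\nu_I,r_j)=-1$ and $(\nu_{I'},r_j)=1$. Then $G_I$ has a simple pole and $G_{I'}=KG_I$. The sum $C_IG_I+C_{I'}G_{I'}=(C_I+C_{I'}K)G_I$ is regular at $y_j$ by (4.6).

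**(ii)** $\nu_I\in-r_j+\mathbb Z\delta$ and $\nu_{I'}\in\mathbb Z\delta$. The logarithmic derivative $K'/K$ is the product of $r_j$ with the part of $J_{I'}$ that is regular at $y_j$. Therefore

$$
\frac{G_I}{w^2}=\frac1{K(w)(w-y_j)^2},\qquad
\frac{G_{I'}}{w^2}=\frac1{(w-y_j)^2}-\frac{K'(y_j)/K(y_j)}{w-y_j}+\text{regular}.
$$

The principal part of the first expression is that of the second divided by $K(y_j)$. By (4.6) the two contributions to $F$ cancel.

**(iii)** $\nu_I\in\mathbb Z\delta$ and $\nu_{I'}\in r_j+\mathbb Z\delta$. Now

$$
\frac{G_I}{w^2}=\frac1{(w-y_j)^2}+\frac{K'(y_j)/K(y_j)}{w-y_j}+\text{regular},\qquad
\frac{G_{I'}}{w^2}=\frac{K(w)}{(w-y_j)^2},
$$

and the principal parts again cancel by (4.6).

We conclude that $F$ has no poles on the Riemann sphere, so that

$$
F(\infty)=F(0).
\tag{4.7}
$$

### 4.3 Integration and sum over the ranks

Write $\nu_I=\nu-N\delta$ with $\nu\in\mathcal S$. Then

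$$
\beta_I=\mu-\nu-\lambda+N\delta,\qquad \beta_{I^c}=\mu'+\nu-\lambda'+N'\delta,\qquad N+N'=L .
$$

For $\nu\ne0$, the value $G_I(\infty)$ is $1$ if $(\nu,d_\infty)=p$ and vanishes otherwise. The value $G_I(0)$ vanishes unless $(\nu,d_0)=-p'$, in which case

$$
G_I(0)=\prod_i(-y_i)^{\sigma_i(\nu,r_i)}=(-1)^{(\nu,v^+)}\prod_ie^{\sigma_i(\nu,r_i)x_i}.
\tag{4.8}
$$

For $\nu=0$ we have $G_I(0)=\frac12(d_0,d_0)$, and $G_I(\infty)=\frac12(d_\infty,d_\infty)$ by (4.5).

We integrate (4.7) against $\frac1{v!}\prod_ie^{(r_i,\lambda+\lambda')x_i/2}d\rho_i$ and use property (a). There are $v!/(\beta!\,(v-\beta)!)$ subsets with $\beta_I=\beta$, and they contribute equally. By (4.1), the term $(\nu,N)$ of $F(\infty)$ becomes the constant $G_I(\infty)$ times

$$
\chi(\beta_I)\;Z\Big(\beta_I;\zeta+\frac{\mu-\nu+\lambda}2\Big)\,Z\Big(\beta_{I^c};\zeta+\frac{\mu'+\nu+\lambda'}2\Big).
\tag{4.9}
$$

In $F(0)$, the exponentials in (4.8) replace $\lambda$ and $\lambda'$ in (4.1) by $\lambda+\nu$ and $\lambda'-\nu$. The term $(\nu,N)$ becomes

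$$
\chi(\beta_I)\,(-1)^{(\nu,v^+)}\;Z\Big(\beta_I;\zeta+\frac{\mu+\lambda+\nu}2\Big)\,Z\Big(\beta_{I^c};\zeta+\frac{\mu'+\lambda'-\nu}2\Big),
\tag{4.10}
$$

with the extra factor $\frac12(d_0,d_0)$ if $\nu=0$.

It remains to collect the signs. The number $\mathrm{ht}\,\delta$ is the Coxeter number, which is even for our diagrams. Also $\mu+\mu'\equiv\lambda+\lambda'$ mod $Q$. Hence $\chi(\delta)=\iota(\lambda)\iota(\lambda')$, and

$$
\chi(\beta_I)=\chi(\mu-\lambda-\nu)\,[\iota(\lambda)\iota(\lambda')]^N,\qquad
(-1)^{(\nu,v^+)}=(-1)^{(\nu,u^+)}\,\iota(\nu)^L .
$$

We multiply by $(\iota(\lambda')z)^L$ and sum over $N$ and $N'$. In (4.9) the two factors acquire the fugacities $\iota(\lambda)z$ and $\iota(\lambda')z$, and the sum is $A_\nu$. In (4.10) they acquire $\iota(\lambda+\nu)z$ and $\iota(\lambda'-\nu)z$, and the sum is $B_\nu$. This proves (3.4) and (3.5). $\square$

### 4.4 The mass deformed ABJM theory

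The proof applies verbatim to $\widehat A_1$, where $(\alpha_0,\alpha_1)=-2$, $\omega=\alpha_1/2$ and $\iota(\omega)=-1$. This diagram has a loop, so there is one real mass $m_+$ which cannot be shifted away. It replaces the factor $|y_i-y_j|^{-2}$ between the two nodes by

$$
[(y_i-e^{m_+}y_j)(y_i-e^{-m_+}y_j)]^{-1}.
$$

To include it, take the weights of section 3.1 and replace (4.3) by

$$
G_I(w)=\prod_i\big(e^{m_+h_i}w-y_i\big)^{\sigma_i(\nu_I,r_i)},\qquad h_i=\mathrm{ht}\,\nu_I-\tfrac12(\nu_I,r_i),
$$

where $\mathrm{ht}\,\omega=\frac12$. In a singular pair $(I,I')$ the number $h_j$ is the same for both subsets, so their poles coincide. For $i$ on the other node, $h_i=h_j-1$ in $G_I$ and $h_i=h_j+1$ in $G_{I'}$. The ratio of the residues thus reproduces the deformed factor above, and the poles cancel as in (i).

The value $F(0)$ keeps its form. Each non-zero term of $F(\infty)$ has $\beta_I-\beta_{I^c}=(N-N')\delta$, and acquires the factor $e^{-m_+\sum_i\sigma_i/2}=e^{-m_+(N-N')}$. So the left-hand side of (1.1) becomes $\Xi_\gamma(e^{m_+}z)\,\Xi_\gamma(e^{-m_+}z)$.

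Now set $k_0=-k_1=k$, $\gamma=M\alpha_1$ and $m_-=-2\pi i\,\zeta\cdot\delta/k$. Using (3.6) and replacing $z$ by $-z$, we find

$$
\Xi_{M+1}(z)\,\Xi_{M-1}(z)=e^{-\frac{2\pi iM}k}\,\Xi_M(e^{m_-}z)\,\Xi_M(e^{-m_-}z)-\Xi_M(-e^{m_+}z)\,\Xi_M(-e^{-m_+}z).
\tag{4.11}
$$

The partition function of [6, 8] carries the additional factor $(-1)^{MN+M(M-1)/2}e^{NMm_+}$, and its masses are $m_{1,2}=m_+\pm m_-$. In that normalization (4.11) is the two-mass relation of [8], here as an identity of meromorphic functions of $m_-$. At $m_-=0$, wherever its terms are regular, it is the conjecture of [6], whose constant prefactor is recovered by setting $z=0$.

## 5 Discussion

In this paper we have proved bilinear relations for the grand partition functions of all affine $D$- and $E$-type quiver Chern-Simons theories with unitary gauge groups. The relations involve only partition functions with shifted ranks and FI parameters. They come from an identity among the integrands, and the Chern-Simons terms are needed only to convert one of the shifts into a rescaling of $z$.

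Several questions remain. First, (3.7) reduces $Z(N\delta)$ to smaller rank vectors, but we have not obtained a closed algebraic recursion for all rank vectors. For the ABJM theory such a recursion needs the duality cascade as additional input [8], and it would be useful to find the corresponding input here.

Second, (3.7) generalizes the $q$-Toda equation by changing the quiver, and we do not claim that it is the Toda system of a Lie algebra of type $D$ or $E$. It would be interesting to find a five dimensional theory whose Nekrasov function solves it, as the $\mathrm{SU}(\nu)$ theory does for $\widehat A_1$ [6, 7].

Third, one may ask whether the method extends to orthosymplectic gauge groups, and to the affine $B$, $C$ and twisted quivers of [16].

## A Analytic continuation of the integral (2.3)

In this appendix $y_i=e^{x_i}$, and we set $x_0=0$, $y_0=1$. For the induction we enlarge the class of integrands to

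$$
R=\frac{\mathcal P(x,y)}{\prod_e(y_{i_e}-c_ey_{j_e})},\qquad 0\le i_e,j_e\le\ell,\quad c_e\in\mathbb C\setminus\mathbb R_{\ge0},
$$

where $\mathcal P$ is a polynomial in $x$ and a Laurent polynomial in $y$. For real $x$ let

$$
H(x)=\max_{\mathbf n}\mathbf n\cdot x-\sum_e\max(x_{i_e},x_{j_e}),
$$

where $\mathbf n$ runs over the exponents of $y$ in $\mathcal P$. Let $U$ be the open convex set of $\xi\in\mathbb R^\ell$ for which $H(x)+\xi\cdot x<0$ for all $x\ne0$.

On a plane $\mathbb R^\ell+i\eta$ which avoids the poles, $|R|$ is bounded by a polynomial times $e^{H(\mathrm{Re}\,x)}$, locally uniformly in $\eta$. The Gaussian has modulus $e^{-\sum_i k_i\eta_i\mathrm{Re}\,x_i/2\pi}$. Hence the integral $\mathcal I_\eta(\xi)$ over this plane is holomorphic in the tube

$$
\mathcal T_\eta=\big\{\xi:\ (\mathrm{Re}\,\xi_i-k_i\eta_i/2\pi)_i\in U\big\}.
$$

### A.1 The case $U\neq\emptyset$

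We show by induction on $\ell$ that $\mathcal I_0$ extends meromorphically to $\mathbb C^\ell$, with poles on a locally finite union of hyperplanes as in (b). The case $\ell=0$ is trivial.

The planes which meet a pole form a locally finite set of walls $\eta_i-\eta_j=\text{const}$. Away from the walls, $\mathcal I_\eta$ is locally independent of $\eta$ by Cauchy's theorem. When $\eta$ crosses a wall at a generic point, $\mathcal I_\eta$ jumps by the integrals of finitely many residues at $x_i=x_j+\text{const}$.

After a constant shift of the remaining variables, each residue is a sum of integrands of the same class in $\ell-1$ variables, with coefficients entire in $\xi$. If $j\ne0$, the merged variable has level $k_i+k_j$ and exponent $\xi_i+\xi_j+\text{const}$. If $j=0$, the variable $x_i$ disappears. Differentiation with respect to $x_i$ does not increase $H$. So the new $H$ is bounded by the restriction of the old one to $x_i=x_j$, and the new $U$ is non-empty. By induction every jump is meromorphic on $\mathbb C^\ell$, with poles as in (b).

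Suppose first that all $k_i\ne0$. Move the contour along the segment from $0$ to a generic $\eta$, keeping track of the jumps. This continues $\mathcal I_0$ meromorphically to the convex tube $\bigcup_{0\le t\le1}\mathcal T_{t\eta}$. These tubes cover $\mathbb C^\ell$. Any two of them have a convex intersection containing $\mathcal T_0$, so the continuations agree.

Suppose next that $k_i=0$ for some $i$, and fix a small generic $\eta$. Let $S$ be the shift $x_i\to x_i+2\pi i$. The integrand is annihilated by $(S-e^{2\pi i\xi_i})^g$ when $g$ exceeds the degree of $\mathcal P$ in $x_i$. Applying a power of $S$ amounts to moving $\eta_i$, which leaves the tube unchanged and alters $\mathcal I_\eta$ by finitely many jumps. Hence $(1-e^{2\pi i\xi_i})^g\,\mathcal I_\eta$ is a finite combination of jumps with entire coefficients. This gives the continuation, and the new poles correspond to $B=\{i\}$.

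### A.2 General $R$

Let $q(y)$ be a Laurent polynomial with no zeros on $\mathbb R_{>0}$, and put $R_q=R/\prod_iq(y_i)$. If the exponents of $q$ extend far enough in both directions, the set $U$ of $R_q$ contains any given bounded set. Expanding $\prod_iq(y_i)=\sum_{\mathbf n}q_{\mathbf n}y^{\mathbf n}$, we define

$$
\mathcal I[R](\xi)=\sum_{\mathbf n}q_{\mathbf n}\;\mathcal I_0[R_q](\xi+\mathbf n).
\tag{A.1}
$$

If $q'$ is another such polynomial, then $\mathcal I_0[R_q](\xi)=\sum_{\mathbf n}q'_{\mathbf n}\,\mathcal I_0[R_{qq'}](\xi+\mathbf n)$ on an open set, and hence everywhere. Thus (A.1) does not depend on $q$. The properties (a) hold for convergent integrals, and they pass to (A.1) on choosing a common $q$. Property (b) follows from section A.1.

A real translation $x_i\to x_i+c$ of all variables preserves $\Delta$ and replaces $q(y)$ by $q(e^cy)$. Since (A.1) does not depend on $q$, this proves (2.5) for $t=ic/2\pi$. The general case follows by analytic continuation in $t$.

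### A.3 Comparison with $k_a\to k_a+i0$

Consider the contour

$$
x_i=t_i+i\theta\,\mathrm{sgn}(k_{a_i})\tanh t_i,\qquad t_i\in\mathbb R,\quad 0<\theta<\frac\pi2,
$$

with $\mathrm{sgn}\,0=0$. It is obtained from the real contour without crossing a pole. On it we have

$$
|\Delta|\le C\exp\Big[\frac12\sum_{i<j}(r_i,r_j)|t_i-t_j|\Big],\qquad \big|e^{ik_{a_i}x_i^2/4\pi}\big|\le Ce^{-\theta|k_{a_i}t_i|/2\pi}.
$$

For $s>0$ let $b(s)$ be the sum of the $r_i$ with $t_i>s$, and for $s<0$ the sum of those with $t_i<s$. The integrand of (2.1) is then bounded by a constant times

$$
\exp\int_{-\infty}^\infty ds\Big[\frac12\big(b(s),\beta-b(s)\big)+|\mathrm{Re}\,\zeta\cdot b(s)|-\frac\theta{2\pi}\sum_a|k_a|\,b_a(s)\Big].
$$

If (2.4) holds and $\theta$ is close to $\pi/2$, this is at most $e^{-\epsilon'\max_i|t_i|}$ for some $\epsilon'>0$. The real integral with levels $k_a+i\epsilon$ can be moved to this contour. By dominated convergence it tends to the tilted integral as $\epsilon\to0$.

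Finally take $R=\Delta$ and $q=(y+2+y^{-1})^g$ with $g$ large. The tilted integral of $R_q$ is holomorphic in a convex tube containing $\mathcal T_0$, and it equals $\mathcal I_0[R_q]$ on $\mathcal T_0$. This tube also contains all the points $\xi+\mathbf n$ in (A.1), because $y^{\mathbf n}/\prod_iq(y_i)$ is bounded on the contour. Hence (A.1) equals the tilted integral of $\Delta$, which proves the statement around (2.4).

## References

[1] O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, arXiv:0806.1218; O. Aharony, O. Bergman and D. L. Jafferis, "Fractional M2-branes," arXiv:0807.4924.

[2] A. Kapustin, B. Willett and I. Yaakov, "Exact Results for Wilson Loops in Superconformal Chern-Simons Theories with Matter," arXiv:0909.4559.

[3] M. Mariño and P. Putrov, "ABJM theory as a Fermi gas," arXiv:1110.4066.

[4] A. Grassi, Y. Hatsuda and M. Mariño, "Quantization conditions and functional equations in ABJ(M) theories," arXiv:1410.7658.

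[5] G. Bonelli, A. Grassi and A. Tanzini, "Quantum curves and $q$-deformed Painlevé equations," arXiv:1710.11603.

[6] T. Nosaka, "SU(N) $q$-Toda equations from mass deformed ABJM theory," arXiv:2012.07211.

[7] M. Bershtein, P. Gavrylenko and A. Marshakov, "Cluster Toda chains and Nekrasov functions," arXiv:1804.10145.

[8] T. Nosaka, "Large $N$ expansion of mass deformed ABJM matrix model: M2-instanton condensation and beyond," arXiv:2401.11484.

[9] G. Bonelli, F. Globlek, N. Kubo, T. Nosaka and A. Tanzini, "M2-branes and $q$-Painlevé equations," arXiv:2202.10654.

[10] S. Moriyama and T. Nosaka, "40 Bilinear Relations of $q$-Painlevé VI from $\mathcal N=4$ Super Chern-Simons Theory," arXiv:2305.03978.

[11] B. He and T. Nosaka, "New recursion relations for M2-brane matrix models," arXiv:2509.15801.

[12] D. R. Gulotta, J. P. Ang and C. P. Herzog, "Matrix Models for Supersymmetric Chern-Simons Theories with an ADE Classification," arXiv:1111.1744.

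[13] B. Assel, N. Drukker and J. Felix, "Partition functions of 3d $\hat D$-quivers and their mirror duals from 1d free fermions," arXiv:1504.07636.

[14] S. Moriyama and T. Nosaka, "Superconformal Chern-Simons Partition Functions of Affine D-type Quiver from Fermi Gas," arXiv:1504.07710.

[15] N. Kubo and T. Nosaka, "Fermi gas formalism for D-type quiver Chern-Simons theory with non-uniform ranks," arXiv:2403.12808.

[16] T. Kimura and T. Nosaka, "M2-brane matrix models and Fermi gas on affine ABCD quivers," arXiv:2609.20806.

[17] S. Kharchev, A. Marshakov, A. Mironov, A. Morozov and S. Pakuliak, "Conformal matrix models as an alternative to conventional multimatrix models," arXiv:hep-th/9208044.

[18] I. K. Kostov, "Solvable statistical models on a random lattice," arXiv:hep-th/9509124.

[19] V. G. Kac and M. Wakimoto, "Exceptional hierarchies of soliton equations," Proc. Symp. Pure Math. 49 (1989) 191.

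[20] K. Iohara, Y. Saito and M. Wakimoto, "Hirota bilinear forms with 2-toroidal symmetry," arXiv:solv-int/9811001.

[21] A. Morozov, "Matrix Models as Integrable Systems," arXiv:hep-th/9502091.

[22] J. Alfaro and I. K. Kostov, "Generalized Hirota Equations in Models of 2D Quantum Gravity," arXiv:hep-th/9604011.

[23] T. Miwa, "On Hirota's difference equations," Proc. Japan Acad. A 58 (1982) 9.
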